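\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\M}{\mathcal M}
\newcommand{\Prop}{\mathrm{Prop}}
\newcommand{\RRS}{\mathrm{RRS}}
\newcommand{\rk}{\mathrm{rank}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Alg}{\textsc{Alg}}

\title{\bfseries Finding Proportional and Efficient Public Decisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In public decision making, a group of agents with additive utilities must select one alternative for each of several issues, and an alternative may benefit many agents at once. An outcome is \emph{proportional up to one issue} (Prop1) if every agent could reach a $1/n$ fraction of her best possible utility by changing at most one decision. \citet{CFS17} showed that maximizing Nash welfare yields a Prop1 and Pareto efficient outcome. That maximization is NP-hard, and they asked whether the two properties can be achieved in polynomial time. A positive answer has been known for the special case of private goods.

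We answer the question for all public decisions. Our polynomial-time algorithm finds an outcome that is Prop1 and even \emph{fractionally} Pareto efficient, and it works whenever the feasible outcomes are the bases of a matroid. It constructs an integral market in which the agents share the price of each chosen alternative, and in which their spending, suitably capped, is balanced up to one alternative.

We also answer two further questions of Conitzer et al. There is always a Pareto efficient outcome that is Prop1 and gives every agent her round robin share. In contrast, finding a Pareto efficient outcome that meets the round robin shares is NP-hard, already for private goods and two agents.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many collective choices consist of a series of separate decisions. A town council votes on a list of proposals, a department fills several positions, and a family settles on a plan for each weekend. If every issue is decided by majority, a minority can lose on all of them. \citet{CFS17} introduced \emph{public decision making} to study fairness across such a series. There are $n$ agents, one alternative must be chosen for each issue, and utilities add up across issues. The division of private goods is the special case in which every issue is a good and its alternatives are the possible owners.

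Since the agents share a single outcome, envy has no meaning here, and the natural benchmark is proportionality: each agent should get a $1/n$ fraction of the utility she would get by deciding every issue herself. This can be impossible when decisions are indivisible. Conitzer et al.\ therefore proposed two relaxations, \emph{proportionality up to one issue} (Prop1) and the \emph{round robin share} (RRS). Letting the agents take turns in deciding issues satisfies both, but need not be Pareto efficient (PO). Maximizing Nash welfare is Prop1 and PO, but it can violate RRS and is NP-hard. Their work left three questions:
\begin{enumerate}
\item Can a Prop1 and PO outcome be found in polynomial time?
\item Does an outcome that is Prop1, RRS and PO always exist?
\item Can an RRS and PO allocation of private goods be found in polynomial time? (They proved that this is NP-hard for public decisions.)
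\end{enumerate}

The first question is well understood for private items. The market algorithm of \citet{BKV18} finds, in pseudopolynomial time, a PO allocation that is envy-free up to one good, and hence Prop1. \citet{BK19} obtained Prop1 and fractional Pareto efficiency (fPO) in strongly polynomial time, and \citet{AMS20} extended this to mixtures of goods and chores. These two algorithms round a proportional and efficient fractional allocation. Such rounding fails for public decisions: a few issues can divide the agents in so many ways that someone loses all of them (Appendix~\ref{app:rounding}).

Less is known in the public setting. \citet{FMS18} considered the more general model in which the outcomes are the bases of a matroid. Their local search algorithm finds an additive approximation to the core, which gives proportionality and Pareto efficiency only up to additive errors. \citet{GKM21} studied the selection of a fixed number of public goods, and obtained Prop1 and PO through Nash welfare, whose maximization is again NP-hard. Market equilibria have been studied for divisible public goods and decisions \citep{F70,FGM16,GGP21}. To our knowledge, the three questions above have remained open.

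\paragraph{Our contributions}
\begin{itemize}
\item We give a \emph{polynomial-time algorithm} that finds a Prop1 and fPO outcome (Theorem~\ref{thm:alg}). It applies to every matroid, and so covers committee selection as well as public decisions. Maximizing Nash welfare over integral outcomes does not guarantee fPO, so the theorem also strengthens the known existence result.
\item We prove an \emph{existence result}: every public decision instance has an outcome that is Prop1, RRS and PO (Theorem~\ref{thm:exist}).
\item We prove a \emph{hardness result}: finding an RRS and PO allocation of private goods is NP-hard for two agents (Theorem~\ref{thm:hard}).
\end{itemize}

\paragraph{Our techniques}
The algorithm rests on the central idea of \citet{BKV18}. One searches for an integral market outcome without fixing the budgets in advance. Efficiency then holds automatically, and the prices act as a single valuation that bounds all the agents' valuations from above. Fairness thus reduces to balancing spending up to one item. Price-based arguments have since led to existence theorems for private chores \citep{M26} and for balanced allocations \citep{CSV26}.

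For a public alternative we let the agents share the price, as in a Lindahl equilibrium. It is then unclear what ``one item'' should mean, since an agent may pay small parts of many prices. We fix a unit by capping the payment for each alternative at $1$. The cap is borrowed from the spending-restricted markets of \citet{CG15} and \citet{CDG17}. It makes the total payment for each alternative small enough that iterative rounding in the style of \citet{BF81} and \citet{KLR87} costs each agent at most $1-1/n$.

The new step is to choose the scale of the prices so that, in a smoothed sense, $n$ of the chosen alternatives are priced above the cap. At this scale, the right to change one decision pays for the rounding loss (Lemma~\ref{lem:price}). We reach it by raising the prices along a path of approximate minimizers of a convex potential.

The existence result uses a separate argument. Prop1 need not survive a Pareto improvement, so we identify a utility threshold that implies Prop1, and show that it can be met together with RRS.

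\section{Preliminaries}\label{sec:prelim}

\subsection{The Public Decision Model}

\paragraph{Problem instance}
An instance consists of agents $[n]=\{1,\dots,n\}$, a matroid $\M$ of rank $r$ on a set $E$ of $m$ \emph{elements}, and utilities $u_i(e)\in\mathbb Z_{\ge0}$. The matroid is given by an independence oracle. We put $u_i(S)=\sum_{e\in S}u_i(e)$ and $U=\max_{i,e}u_i(e)$, and write $z_+=\max\{z,0\}$.

In a \emph{public decision instance}, $E$ is partitioned into $r$ \emph{issues}, and a basis contains exactly one element (\emph{alternative}) of each issue. In a \emph{private goods instance}, each issue has one alternative per agent, and that alternative has utility zero for all other agents.

\paragraph{Outcomes}
An \emph{outcome} is a basis of $\M$. A \emph{fractional outcome} is a point $y$ of the base polytope $P(\M)$, the convex hull of the incidence vectors of the bases. Its utility is $u_i(y)=\sum_e u_i(e)y_e$. We identify a basis with its incidence vector.

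\subsection{Fairness Notions}

\paragraph{Proportionality}
The proportional share of agent $i$ is $\Prop_i=\frac1n\max_B u_i(B)$, where $B$ ranges over all outcomes. An outcome $B$ is \emph{Prop1 for $i$} if some outcome $B'$ with $|B'\setminus B|\le1$ has $u_i(B')\ge\Prop_i$. It is \emph{Prop1} if this holds for all agents. For public decisions, this is the definition of \citet{CFS17}.

\paragraph{Round robin share}
In a public decision instance, let $v_i(t)$ be the utility of agent $i$ for her favorite alternative of issue $t$, and let $v_i^{(1)}\ge\dots\ge v_i^{(r)}$ be these numbers in sorted order. Then $\Prop_i=\frac1n\sum_tv_i(t)$, and the round robin share is
$\RRS_i=\sum_{j=1}^{\lfloor r/n\rfloor}v_i^{(jn)}$.
An outcome $B$ is \emph{RRS} if $u_i(B)\ge\RRS_i$ for every $i$.

\subsection{Efficiency Notions}

One fractional outcome \emph{dominates} another if it gives every agent at least as much utility and some agent more. An outcome is \emph{PO} if no outcome dominates it, and \emph{fPO} if no fractional outcome does.

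\subsection{Matroid Facts}

We use the following standard facts; see \citet{S03}, \citet{GLS88} and \citet{LRS11}.
\begin{enumerate}
\item[(M1)] The greedy algorithm finds a maximum-weight basis. For each $k$, the $k$th largest weight in any maximum-weight basis is at least the $k$th largest weight in any other basis.
\item[(M2)] For any bases $B,B^*$ there is a bijection $\pi:B\to B^*$, fixing $B\cap B^*$, such that $B-e+\pi(e)$ is a basis for every $e\in B$ \citep{B69}.
\item[(M3)] Let $E_1,\dots,E_\ell$ be an ordered partition of $E$. The bases that contain $\rk(E_1\cup\dots\cup E_j)$ elements of $E_1\cup\dots\cup E_j$ for every $j$ are the bases of a direct sum $\M_1\oplus\dots\oplus\M_\ell$, where $\M_j$ is a minor of $\M$ on $E_j$. If the elements of earlier parts are strictly heavier than those of later parts, then the maximum-weight bases of $\M$ are exactly the unions of maximum-weight bases of the $\M_j$.
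\item[(M4)] The affine hull of a face of $P(\M)$ is defined by equations $y_e=0$ together with equations $\sum_{e\in S}y_e=\rk(S)$ for the sets $S$ of a chain ending in $E$. A linear program over $P(\M)$ with additional explicit constraints can be solved at a vertex in polynomial time.
\end{enumerate}

\section{Main Results}\label{sec:results}

\paragraph{Algorithmic Result:}
\begin{theorem}\label{thm:alg}
For every instance with additive utilities and a matroid constraint, an outcome that is Prop1 and fPO exists and can be found in time polynomial in $n$, $m$ and $\log(U+1)$. In particular, this holds for public decisions.
\end{theorem}

\begin{remark}
The algorithm uses approximate convex minimization internally, but both guarantees are exact. The uniform matroid gives the problem of selecting $r$ out of $m$ public goods.
\end{remark}

Sections~\ref{sec:alg} and~\ref{sec:proof} prove Theorem~\ref{thm:alg}.

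\paragraph{Existence Result:}
\begin{theorem}\label{thm:exist}
Every public decision instance has an outcome that is Prop1, RRS and PO.
\end{theorem}

\begin{remark}
Here PO cannot be replaced by fPO, even for private goods and two agents (Appendix~\ref{app:fpo}).
\end{remark}

Section~\ref{sec:exist} proves Theorem~\ref{thm:exist}.

\paragraph{Hardness Result:}
\begin{theorem}\label{thm:hard}
Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm finds an RRS and PO outcome for every private goods instance with two agents.
\end{theorem}

Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}.

\section{Our Algorithm}\label{sec:alg}

In this section and the next we assume that
\begin{equation}\label{eq:wlog}
2\le n<r\le m\qquad\text{and}\qquad u_i(e)\ge1\ \text{ for all } i,e.
\end{equation}
Appendix~\ref{app:corner} shows that this loses no generality. Note that $m\ge3$.

\subsection{Market Terminology}

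\paragraph{Prices}
Let $\lambda\in\mathbb R^n_{>0}$ be a vector of \emph{weights}. Agent $i$ bids $\lambda_iu_i(e)$ for element $e$, and the \emph{price} of $e$ is the sum of the bids,
\[
p_e(\lambda)=\sum_{i\in[n]}\lambda_iu_i(e).
\]
A \emph{market outcome} for $\lambda$ is a basis of maximum total price. A \emph{fractional market outcome} is a convex combination of market outcomes. A market outcome maximizes $\sum_i\lambda_iu_i(y)$ over $P(\M)$, so it is fPO.

By (M1), all market outcomes have the same sorted list of prices $q_1(\lambda)\ge\dots\ge q_r(\lambda)$, and for every nondecreasing function $f$,
\begin{equation}\label{eq:max}
\sum_{k=1}^rf(q_k(\lambda))=\max_{B}\sum_{e\in B}f(p_e(\lambda)).
\end{equation}
Also by (M1), no $q_k$ decreases when prices increase.

\paragraph{Capped spending}
A chosen element collects $\min\{p_e,1\}$ units of money from the agents, in proportion to their bids. The \emph{spending} of agent $i$ on $y$ is
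\[
s_i(y,\lambda)=\sum_{e\in E}y_e\,\frac{\lambda_iu_i(e)}{\max\{1,p_e(\lambda)\}}.
\]
On any fractional market outcome, the agents spend $C(\lambda)=\sum_k\min\{q_k(\lambda),1\}$ in total. We call a market outcome $B$ \emph{price-Prop1} if
\begin{equation}\label{eq:pprop}
s_i(B,\lambda)\ \ge\ \frac{C(\lambda)}n-\Bigl(1-\frac1n\Bigr)-\frac1{2nm}\qquad\text{for every } i\in[n].
\end{equation}

\paragraph{Calibration}
We count the expensive elements with the function
\[
w(p)=\min\bigl\{1,\ n(1-1/p)_+\bigr\},
\]
which is $0$ for $p\le1$ and rises to $1$ at $p=n/(n-1)$. Put $W(\lambda)=\sum_kw(q_k(\lambda))$. The weights $\lambda$ are \emph{calibrated} if $n-\frac1{2m}\le W(\lambda)\le n$.

\paragraph{Potential}
Let $\psi(p)=p$ for $p\le1$ and $\psi(p)=1+\ln p$ for $p\ge1$. This function is increasing and concave, with $\psi'(p)=1/\max\{1,p\}$. Put $\Phi(\lambda)=\sum_k\psi(q_k(\lambda))$. The weights $\lambda$ are \emph{$\xi$-optimal} if $\Phi(\lambda)\le\Phi(\nu)+\xi$ for every $\nu\in\mathbb R^n_{>0}$ with $\prod_i\nu_i=\prod_i\lambda_i$.

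\subsection{Description of the Algorithm}

The following lemma turns balanced spending into fairness. It is our counterpart of the implication from price envy-freeness to envy-freeness, each up to one good, in \citet{BKV18}.

\begin{lemma}\label{lem:price}
If $\lambda$ is calibrated and $B$ is a price-Prop1 market outcome for $\lambda$, then $B$ is Prop1.
\end{lemma}

\begin{proof}
Write $p_e=p_e(\lambda)$, $w_e=w(p_e)$ and $W=W(\lambda)=\sum_{e\in B}w_e$. We claim that for every $e$,
\begin{equation}\label{eq:pointwise}
\min\{p_e,1\}-(1-w_e)p_e\ \ge\ \Bigl(1-\frac1n\Bigr)\Bigl(w_e+\frac{w_e^2}n\Bigr).
\end{equation}
If $p_e\le1$, both sides are zero. If $p_e\ge n/(n-1)$, the two sides are $1$ and $1-1/n^2$. In between we have $p_e-1=w_ep_e/n$. Then the left side equals $(1-1/n)w_ep_e$, and $p_e\ge1+w_e/n$. This proves~\eqref{eq:pointwise}.

By the Cauchy--Schwarz inequality, $\sum_{e\in B}w_e^2\ge W^2/m$. Calibration gives $W^2/n\ge n-1/m\ge5/3$, and so
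\[
W+\frac{W^2}{nm}\ \ge\ n-\frac1{2m}+\frac5{3m}\ \ge\ n+\frac1m.
\]
Summing~\eqref{eq:pointwise} over $B$ therefore gives $C(\lambda)-\sum_{e\in B}(1-w_e)p_e\ge n-1+\frac1{2m}$.

Fix an agent $i$ and let $b_e=\lambda_iu_i(e)$. The definition of $w$ gives $1/\max\{1,p_e\}\le1-w_e/n$. With~\eqref{eq:pprop} we obtain
\begin{equation}\label{eq:star}
\sum_{e\in B}\Bigl(1-\frac{w_e}n\Bigr)b_e\ \ge\ s_i(B,\lambda)\ \ge\ \frac1n\Bigl(C(\lambda)-(n-1)-\frac1{2m}\Bigr)\ \ge\ \frac1n\sum_{e\in B}(1-w_e)p_e.
\end{equation}

Let $B^*$ be a best outcome for agent $i$, and take $\pi:B\to B^*$ as in (M2). Let $d=\max_{e\in B}(b_{\pi(e)}-b_e)$, which is nonnegative by the choice of $B^*$. We have two upper bounds on $b_{\pi(e)}$. First, $b_{\pi(e)}\le p_{\pi(e)}\le p_e$, because $B$ has maximum price and $B-e+\pi(e)$ is a basis. Second, $b_{\pi(e)}\le b_e+d$. Combine them with coefficients $1-w_e$ and $w_e$, and then apply~\eqref{eq:star} and $W\le n$:
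\[
\lambda_i\Prop_i=\frac1n\sum_{e\in B}b_{\pi(e)}
\ \le\ \frac1n\sum_{e\in B}(1-w_e)p_e+\frac1n\sum_{e\in B}w_e(b_e+d)
\ \le\ \sum_{e\in B}b_e+d.
\]
The right side is $\lambda_iu_i(B-e+\pi(e))$ for the element $e$ that attains $d$. Hence $B$ is Prop1 for $i$.
\end{proof}

Our algorithm, \Alg{}, produces such a pair in three phases. Throughout, $\eta=1/(4m^3)$.

\paragraph{Phase 1: Price-rise}
Raise the geometric mean of the weights gradually, keeping them $\eta^2$-optimal. Stop at rational weights $\lambda$ with
\begin{equation}\label{eq:window}
n-\frac1{2m}\ \le\ W(\lambda)\ \le\ n-\frac1{4m}.
\end{equation}

\paragraph{Phase 2: Balancing}
By linear programming, multiply each weight by a factor in $[1,1+\eta]$, and find a fractional market outcome $y$ for the new weights $\lambda'$ on which every agent spends nearly the average amount or more.

\paragraph{Phase 3: Rounding}
Round $y$ to a market outcome $B$ for $\lambda'$, lowering each agent's spending by at most $1-1/n$. Return $B$.

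\section{Proof of Theorem~\ref{thm:alg}}\label{sec:proof}

We specify and analyze the three phases in turn.

\subsection{Analysis of Phase 1}

\begin{lemma}\label{lem:phase1}
Rational $\eta^2$-optimal weights satisfying~\eqref{eq:window} can be found in polynomial time.
\end{lemma}

\begin{proof}
We use the coordinates $x_i=\ln\lambda_i$ and measure distances in the $\ell_\infty$ norm. Let $F(x)=\Phi(\lambda)$, and call $x$ $\xi$-optimal if $\lambda$ is. Thus $x$ is $\xi$-optimal when it minimizes $F$, up to $\xi$, among the points with the same coordinate sum.

\emph{Convexity and continuity.} The function $x\mapsto\ln p_e=\ln\sum_iu_i(e)\exp(x_i)$ is convex and $1$-Lipschitz. The function $z\mapsto\psi(\exp z)$ has derivative $\min\{\exp z,1\}$, so it is increasing, convex and $1$-Lipschitz. By~\eqref{eq:max}, $F$ is convex and $m$-Lipschitz. Similarly, $z\mapsto w(\exp z)$ is $n$-Lipschitz, so $W$ is $nm$-Lipschitz as a function of $x$.

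If $x$ is $\xi$-optimal and $\|x'-x\|\le h$, then $x'$ is $(\xi+2mh)$-optimal. Indeed, if $z$ has the same sum as $x'$, then $z+x-x'$ has the same sum as $x$, and
\[
F(x')\le F(x)+mh\le F(z+x-x')+\xi+mh\le F(z)+\xi+2mh.
\]

\emph{Minimizing at a fixed scale.} Let $L=\lceil\ln(nU)\rceil$. For $\sigma\in\mathbb R$, consider the simplex
\[
K_\sigma=\Bigl\{x:\ \sum_ix_i=n\sigma,\ \ x_i\le\sigma+L\text{ for all } i\Bigr\},
\]
which has diameter $nL$. If some $x_i$ exceeds $\sigma+L$, then by~\eqref{eq:wlog} every price at $x$ is at least $nU\exp\sigma$. Every price at $\sigma\one$ is at most this number, so $F(x)\ge F(\sigma\one)$. Hence the minimum of $F$ on the hyperplane $\sum_ix_i=n\sigma$ is attained in $K_\sigma$. The greedy algorithm evaluates $F$ to any desired precision. So the ellipsoid method for convex minimization \citep[Section~4.3]{GLS88} finds a rational $\frac12\eta^2$-optimal point $x^\sigma\in K_\sigma$.

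\emph{Raising the scale.} Let $h=\eta^2/(8m)$, and compute $x^\sigma$ for $\sigma=-2L,\,-2L+h,\dots,1$. Join consecutive points by the two segments
\[
x^\sigma\ \longrightarrow\ x^\sigma+h\one\ \longrightarrow\ x^{\sigma+h}.
\]
Every point of the first segment is $\frac34\eta^2$-optimal by the continuity bound. The second segment lies in $K_{\sigma+h}$, so its points are $\frac34\eta^2$-optimal by convexity. Walk along the resulting path in steps of length at most $h$, and replace each visited point $x$ by rational weights $\lambda$ with $\|\ln\lambda-x\|\le h$. All these weights are $\eta^2$-optimal. There are $O(nL^2/h^2)$ of them, and polynomially many bits suffice for each. We compute $W(\lambda)$ exactly for each of them.

On $K_\sigma$, all prices lie between $\exp\sigma$ and $\exp(\sigma+2L)$. So $W=0$ at the start of the path. At its end all prices exceed $2$, and $W=r\ge n+1$. The first weights in our sequence therefore have $W\le nmh<1$, and the last have $W>n$. Between consecutive weights, $W$ changes by at most $3nmh\le\frac1{4m}$. The first weights with $W\ge n-\frac1{2m}$ thus satisfy~\eqref{eq:window}.
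\end{proof}

\subsection{Analysis of Phase 2}

The weights from Phase 1 are only approximately optimal, and may have a unique market outcome that is far from balanced. The next lemma recovers the exact ties that we need.

\begin{lemma}\label{lem:phase2}
Given rational $\eta^2$-optimal weights $\lambda$, one can find in polynomial time weights $\lambda'$ with $\lambda_i\le\lambda_i'\le(1+\eta)\lambda_i$ for all $i$, and a fractional market outcome $y$ for $\lambda'$, such that
\[
s_i(y,\lambda')\ \ge\ \frac{C(\lambda')}n-\frac1{2nm}\qquad\text{for every } i\in[n].
\]
\end{lemma}

\begin{proof}
Write $p_e=p_e(\lambda)$. Sort the elements by decreasing price, and start a new \emph{tier} whenever the ratio of two consecutive prices exceeds $1+\eta$. Let $\M'$ be the direct sum that (M3) associates with the tiers. Let $\kappa_e$ be the largest value of $1/\max\{1,p_f\}$ over the elements $f$ in the tier of $e$. Then $\kappa$ is constant on each tier, and
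\begin{equation}\label{eq:kappa}
\frac1{\max\{1,p_e\}}\ \le\ \kappa_e\ \le\ \frac{(1+\eta)^{m-1}}{\max\{1,p_e\}}.
\end{equation}

\emph{Choosing $\lambda'$ and $y$.} For a probability vector $\mu$ on $[n]$, let $\lambda^\mu_i=(1+\eta\mu_i)\lambda_i$. For $y\in P(\M')$, define $T_i(y)=\sum_e\kappa_e\lambda_iu_i(e)y_e$ and
\[
H(y,\mu)=\sum_e\kappa_e\,p_e(\lambda^\mu)\,y_e=\sum_e\kappa_ep_ey_e+\eta\sum_i\mu_iT_i(y).
\]
Choose $y$ to maximize $\min_\mu H(y,\mu)$ and $\mu$ to minimize $\max_yH(y,\mu)$. The first problem is a linear program as in (M4). The second is a linear program in $n+1$ variables, whose constraints are separated by the greedy algorithm. By the minimax theorem, $(y,\mu)$ is a saddle point of $H$. Put $\lambda'=\lambda^\mu$.

Every price under $\lambda'$ lies in $[p_e,(1+\eta)p_e]$, so the tiers remain strictly ordered. The point $y$ maximizes $H(\cdot,\mu)$ and $\kappa$ is a positive constant on each tier. Hence $y$ maximizes the price under $\lambda'$ in each summand of $\M'$. By (M3), $y$ is a fractional market outcome for $\lambda'$.

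\emph{Upper bound on the change in potential.} Write $q_k=q_k(\lambda)$ and $q_k'=q_k(\lambda')\ge q_k$. All bases of $\M'$ take the same number of elements from each tier. So the $k$th most expensive element of a market outcome lies in the same tier under $\lambda$ and under $\lambda'$. Let $\kappa_{(k)}$ be the value of $\kappa$ on that tier. Then
\[
H(y,\mu)=\sum_k\kappa_{(k)}q_k'\qquad\text{and}\qquad\sum_e\kappa_ep_ey_e\le\sum_k\kappa_{(k)}q_k.
\]
Since $\mu$ minimizes $H(y,\cdot)$, we have $\sum_i\mu_iT_i(y)=\min_iT_i(y)$. Using~\eqref{eq:kappa} and the concavity of $\psi$, we get
\begin{equation}\label{eq:upper}
\eta\min_iT_i(y)\ \ge\ \sum_k\kappa_{(k)}(q_k'-q_k)\ \ge\ \sum_k\psi'(q_k)(q_k'-q_k)\ \ge\ \Phi(\lambda')-\Phi(\lambda).
\end{equation}

\emph{Lower bound on the change in potential.} Let $g$ be the geometric mean of the numbers $1+\eta\mu_i$. Then $(1+\eta)^{1/n}\le g\le1+\eta/2$, and so
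\[
\frac{\ln g}g\ \ge\ \frac\eta n\Bigl(1-\frac\eta2\Bigr)^2\ \ge\ \frac{\eta(1-\eta)}n.
\]
The weights $\lambda'/g$ have the same product as $\lambda$, so $\Phi(\lambda'/g)\ge\Phi(\lambda)-\eta^2$. The derivative of $z\mapsto\psi(\exp z)$ is the nondecreasing function $\min\{\exp z,1\}$. Therefore
\[
\psi(q_k')-\psi(q_k'/g)\ \ge\ \min\{q_k'/g,1\}\ln g\ \ge\ \min\{q_k,1\}\frac{\ln g}g.
\]
Summing over $k$ gives
\begin{equation}\label{eq:lower}
\Phi(\lambda')-\Phi(\lambda)\ \ge\ \frac{\eta(1-\eta)}n\,C(\lambda)-\eta^2.
\end{equation}

\emph{Bounding the spending.} By~\eqref{eq:upper} and~\eqref{eq:lower}, every agent has $T_i(y)\ge(1-\eta)C(\lambda)/n-\eta$. By~\eqref{eq:kappa}, and since each price grows by a factor of at most $1+\eta$, we have $s_i(y,\lambda')\ge(1+\eta)^{-m}T_i(y)$ and $C(\lambda)\ge C(\lambda')/(1+\eta)$. Finally, $C(\lambda')\le m$, $n\le m$ and $m\ge3$. Hence
\[
s_i(y,\lambda')\ \ge\ (1-\eta)^{m+2}\,\frac{C(\lambda')}n-\eta\ \ge\ \frac{C(\lambda')}n-\frac{(m+3)m\eta}n\ \ge\ \frac{C(\lambda')}n-\frac1{2nm}.\qedhere
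\]
\end{proof}

\subsection{Analysis of Phase 3}

The next lemma combines the rounding method of \citet{BF81} and \citet{KLR87} with a bound of \citet{GRSZ14} on the fractional coordinates in a face of a matroid polytope. See \citet{BLRT26} for a related rounding theorem. We give a proof because the exact loss $1-1/n$ matters in Lemma~\ref{lem:price}.

\begin{lemma}\label{lem:phase3}
Given rational weights $\lambda'$ and a rational fractional market outcome $y$ for $\lambda'$, one can find in polynomial time a market outcome $B$ for $\lambda'$ with $s_i(B,\lambda')\ge s_i(y,\lambda')-(1-1/n)$ for every $i$.
\end{lemma}

\begin{proof}
Write $s_i(z,\lambda')=\sum_ea_{ie}z_e$, and let $t_i=s_i(y,\lambda')$. The coefficients are nonnegative, and the cap ensures that $\sum_ia_{ie}\le1$ for every $e$.

We maintain a set $A$ of active agents and a face $Q$ of $P(\M)$ that contains a point with $s_i\ge t_i$ for all $i\in A$. Initially $A=[n]$ and $Q$ is the face of fractional market outcomes. In each round, pick $i_0\in A$ and compute an optimal vertex $z$ of
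\[
\max\bigl\{s_{i_0}(z,\lambda'):\ z\in Q,\ \ s_i(z,\lambda')\ge t_i\text{ for } i\in A\setminus\{i_0\}\bigr\}.
\]
Then $s_i(z,\lambda')\ge t_i$ for all $i\in A$. The smallest face of $P(\M)$ that contains $z$ lies in $Q$ and has dimension at most $|A|-1$. Otherwise we could move $z$ in two opposite directions within that face while fixing the $|A|-1$ constrained spendings, and $z$ would not be a vertex.

Let $R=\{e:0<z_e<1\}$. The chain that (M4) gives for this smallest face divides $E$ into blocks, and $z$ has an integer sum on each block. Consider a block with $f\ge1$ elements of $R$. Their coordinates sum to an integer smaller than $f$, and the block contributes at least $f-1$ to the dimension of the face. Summing over the blocks gives $\sum_{e\in R}z_e\le|A|-1$. Hence $\sum_{i\in A}\sum_{e\in R}a_{ie}z_e\le|A|-1$, and some $i\in A$ has
\[
\sum_{e\in R}a_{ie}z_e\ \le\ 1-\frac1{|A|}\ \le\ 1-\frac1n.
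\]
This agent spends at least $t_i-(1-1/n)$ on the elements with $z_e=1$. Remove her from $A$, and restrict $Q$ by fixing these coordinates to $1$. The new face contains $z$, so the invariant is preserved.

In the last round $|A|=1$, so $R$ is empty. Then $z$ is a market outcome that contains all the elements fixed in earlier rounds, and we return it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
By Appendix~\ref{app:corner} we may assume~\eqref{eq:wlog}. Apply Lemmas~\ref{lem:phase1}, \ref{lem:phase2} and~\ref{lem:phase3} in order to obtain $\lambda$, $\lambda'$ and $B$ in polynomial time. By the last two lemmas, $B$ is a price-Prop1 market outcome for $\lambda'$. In particular, it is fPO. The function $W$ is nondecreasing in the weights and $nm$-Lipschitz in their logarithms, so
\[
W(\lambda)\ \le\ W(\lambda')\ \le\ W(\lambda)+nm\eta\ \le\ W(\lambda)+\frac1{4m}.
\]
By~\eqref{eq:window}, $\lambda'$ is calibrated. Lemma~\ref{lem:price} shows that $B$ is Prop1.
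\end{proof}

\section{Existence Result: Proof of Theorem~\ref{thm:exist}}\label{sec:exist}

Consider a public decision instance. The case $n=1$ is trivial, so let $n\ge2$. If $\max_tv_i(t)\ge\Prop_i$, then every outcome is Prop1 for agent $i$, and we set $\tau_i=0$. For the other agents, the next lemma provides a utility threshold that implies Prop1.

\begin{lemma}\label{lem:threshold}
Suppose that $\max_tv_i(t)<\Prop_i$. Then there are $\tau_i,\delta_i>0$ with
\[
\tau_i+\delta_i=\Prop_i\qquad\text{and}\qquad\sum_t(v_i(t)-\delta_i)_+=\tau_i,
\]
and every outcome $B$ with $u_i(B)\ge\tau_i$ is Prop1 for $i$.
\end{lemma}

\begin{proof}
Let $X(\delta)=\sum_t(v_i(t)-\delta)_+$ and $\bar v=\max_tv_i(t)$. The continuous function $\delta+X(\delta)$ equals $n\Prop_i>\Prop_i$ at $0$ and equals $\bar v<\Prop_i$ at $\bar v$. So it equals $\Prop_i$ at some $\delta_i\in(0,\bar v)$. Put $\tau_i=X(\delta_i)>0$.

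Let $d\ge0$ be the most that agent $i$ can gain by changing at most one decision of $B$. If $d\ge\delta_i$, then $u_i(B)+d\ge\tau_i+\delta_i$. Otherwise, note that she gets at least $(v_i(t)-d)_+$ on each issue $t$. Since $\bar v>\delta_i>d$, this gives $u_i(B)\ge X(d)\ge X(\delta_i)+\delta_i-d$. In both cases $u_i(B)+d\ge\Prop_i$.
\end{proof}

We next show that such thresholds can be met when private items are divided among agents who rank them alike.

\begin{lemma}\label{lem:bags}
Let $k\ge1$ agents have nonnegative additive values for items $1,\dots,N$, with $v_i(1)\ge\dots\ge v_i(N)$ for each $i$. Suppose that for each $i$ there are $\tau_i,\delta_i>0$ with
\begin{equation}\label{eq:cert}
\sum_jv_i(j)\ge k(\tau_i+\delta_i)\qquad\text{and}\qquad\sum_j(v_i(j)-\delta_i)_+\le\tau_i.
\end{equation}
Then the items can be divided so that each agent $i$ receives value at least $\tau_i$.
\end{lemma}

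\begin{proof}
We use induction on $k$. The case $k=1$ is clear, so let $k\ge2$. By increasing each $\delta_i$, we may assume that the first condition in~\eqref{eq:cert} holds with equality.

The items $1,k+1,2k+1,\dots$ carry at least a $1/k$ fraction of every agent's total value. Let $S$ be the shortest prefix of this sequence that is worth at least $\tau_i$ to some agent $i$, and give $S$ to her. Let $\ell=|S|\ge1$. Fix any other agent and drop her subscript. It suffices to show that the remaining items satisfy~\eqref{eq:cert} for her, with $k-1$ in place of $k$, the same $\tau$, and some $\delta'>0$.

Let $\rho=v(S)-\tau-\delta$. If $\rho\le0$, take $\delta'=\delta$. So suppose $\rho>0$. Without its last item, $S$ is worth less than $\tau$. Hence that item, and every earlier item, is worth more than $\delta+\rho$. These are the $\ell$ items of $S$ and $(\ell-1)(k-1)$ others. The second condition in~\eqref{eq:cert} gives
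\[
\tau\ \ge\ \bigl(v(S)-\ell\delta\bigr)+(\ell-1)(k-1)\rho\ =\ \tau+\rho-(\ell-1)\bigl(\delta-(k-1)\rho\bigr).
\]
As $\rho>0$, it follows that $\delta>(k-1)\rho$. Put $\delta'=\delta-\rho/(k-1)$. Then $\delta'>0$ and
\begin{equation}\label{eq:deltaprime}
(k-1)\delta'\ \ge\ (k-2)(\delta+\rho).
\end{equation}
The remaining items are worth exactly $(k-1)(\tau+\delta')$, which is the first condition.

Let $X'=\sum_{j\notin S}(v(j)-\delta')_+$, and suppose for contradiction that $X'>\tau$. Let $N'$ be the number of remaining items worth more than $\delta'$. They are worth $N'\delta'+X'$ in total, so $N'\delta'+\tau<(k-1)(\tau+\delta')$. By~\eqref{eq:deltaprime},
\[
\frac{N'}{k-1}\ <\ 1+\frac{(k-2)\tau}{(k-1)\delta'}\ \le\ 1+\frac\tau{\delta+\rho}\ =\ \frac{v(S)}{\delta+\rho}.
\]
Each $j\in S$ has $v(j)>\delta+\rho$, and hence $v(j)-\delta\ge\rho\,v(j)/(\delta+\rho)$. Therefore
\[
X'\ \le\ \sum_{j\notin S}(v(j)-\delta)_++N'(\delta-\delta')\ \le\ \tau-\frac{\rho\,v(S)}{\delta+\rho}+\frac{\rho N'}{k-1}\ <\ \tau,
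\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
We first divide the \emph{positions} $1,\dots,r$, where position $j$ is worth $v_i^{(j)}$ to agent $i$. Append positions of value zero until their number is a multiple of $n$, and cut the sequence into consecutive blocks of length $n$. Let $A=\{i:\tau_i>\RRS_i\}$ and $k=|A|$.

In every block, put the first $k$ positions in a pool, and give one of the others to each agent outside $A$. Each such agent receives value at least $\RRS_i\ge\tau_i$. For $i\in A$, the pool carries at least a $k/n$ fraction of every block, so it is worth at least $k\Prop_i=k(\tau_i+\delta_i)$. By Lemma~\ref{lem:threshold}, it also satisfies the second condition in~\eqref{eq:cert}. If $k\ge1$, Lemma~\ref{lem:bags} divides the pool so that each $i\in A$ receives at least $\tau_i>\RRS_i$.

We now use the picking argument of \citet{BL16}. For $j=1,\dots,r$, the owner $i$ of position $j$ takes an undecided issue $t$ that maximizes $v_i(t)$ and selects her favorite alternative. Only $j-1$ issues were decided earlier, so $v_i(t)\ge v_i^{(j)}$. Since utilities are nonnegative, the resulting outcome gives each agent at least $\max\{\tau_i,\RRS_i\}$.

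Let $B$ be a PO outcome that equals or dominates this one. Then $B$ satisfies the same lower bounds. It is therefore RRS, and it is Prop1 by Lemma~\ref{lem:threshold}.
\end{proof}

\section{Hardness Result: Proof of Theorem~\ref{thm:hard}}\label{sec:hard}

We reduce from \textsc{Subset Sum}, with positive integers $c_1,\dots,c_\ell$ and target $t>0$. Let $K=1+t+\sum_jc_j$, and put
\[
a_j=K5^j+c_j,\qquad a_j'=K5^j,\qquad b=t+K\sum_{j=1}^{\ell}5^j.
\]
The instance has a solution if and only if
\begin{equation}\label{eq:signed}
\sum_j(x_ja_j+x_j'a_j')=b\qquad\text{for some } x_j,x_j'\in\{-1,0,1\}.
\end{equation}
Indeed, a solution $x\in\{0,1\}^\ell$ gives~\eqref{eq:signed} with $x_j'=1-x_j$. Conversely, \eqref{eq:signed} says that $\sum_jx_jc_j-t=K\sum_j5^j(1-x_j-x_j')$. The left side has absolute value less than $K$, so both sides vanish. Each coefficient $1-x_j-x_j'$ lies between $-1$ and $3$, and the first nonzero one would have to be divisible by $5$. So $x_j+x_j'=1$ for all $j$. This forces $x\in\{0,1\}^\ell$, and $\sum_jx_jc_j=t$.

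For each of the numbers $a_j$, $a_j'$ and $b$, create two goods of that \emph{size}. Let $2Z$ be the total size. Both agents value each good at three times its size, except that agent~1 values the two goods created for $b$ at $3b+1$ each. The values come in equal pairs, so $\RRS_1=3Z+1$ and $\RRS_2=3Z$.

Suppose that agent~1 receives total size $z$, including $h\in\{0,1,2\}$ of the goods created for $b$. The utilities are then $3z+h$ and $3(2Z-z)$. So the allocation is RRS exactly when $z=Z$ and $h\ge1$. Such an allocation exists, since we can split every pair. By counting how many goods of each pair agent~2 receives, we see that an allocation with $z=Z$ and $h=2$ exists exactly when~\eqref{eq:signed} holds. In that case it dominates every RRS allocation with $h=1$. Hence an RRS and PO allocation has $h=2$ if and only if the \textsc{Subset Sum} instance has a solution. \qed

\section{Concluding Remarks}

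We have shown that proportionality up to one issue and Pareto efficiency can be achieved together in polynomial time for public decisions, and more generally for matroids. The round robin share can be added to these two guarantees, but not in polynomial time unless $\mathrm P=\mathrm{NP}$. Our running time depends on the bit length of the utilities, and we do not know a strongly polynomial algorithm. It would also be interesting to learn whether exact Pareto efficiency and an additive approximation to the core, as in \citet{FMS18}, can be achieved together in polynomial time.

\appendix
\section{Appendix}

\subsection{Corner Cases}\label{app:corner}

We justify assumption~\eqref{eq:wlog}. If $n=1$ or $r\le n$, return a basis that maximizes the sum of the utilities, which is fPO. For $n=1$ it is proportional. For $1\le r\le n$, every basis is Prop1. Indeed, a best outcome for agent $i$ contains an element worth at least $\Prop_i$ to her, and by (M2) at most one exchange brings this element into any given basis. The case $r=0$ is trivial.

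Now let $2\le n<r$, and replace each utility by $\tilde u_i(e)=nr\,u_i(e)+1$. Every fractional outcome has $\tilde u_i(y)=nr\,u_i(y)+r$, so fPO is unaffected. Suppose that an outcome $B'$ gives agent $i$ her proportional share under $\tilde u$. With $\mathrm{OPT}_i=\max_Bu_i(B)$, this means that
\[
nr\,u_i(B')+r\ \ge\ r\,\mathrm{OPT}_i+r/n.
\]
Hence the integer $n\,u_i(B')-\mathrm{OPT}_i$ is greater than $-1$, and so $u_i(B')\ge\Prop_i$. Thus Prop1 under $\tilde u$ implies Prop1 under $u$.

\subsection{Every Rounding of the Fractional Nash Optimum Can Violate Prop1}\label{app:rounding}

Take $32$ agents: $16$ \emph{insiders}, indexed by $\{0,1\}^4$, and $16$ \emph{outsiders}. There are $32$ private goods, each worth $1$ to every agent. There are also four binary issues. An insider gets utility $1$ from the $j$th of them if the decision equals her $j$th bit, and $0$ otherwise. Outsiders get nothing from these four issues.

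Every fractional outcome has total utility $64$. Splitting each binary issue evenly and giving two goods to each outsider gives every agent utility $2$. So every fractional outcome that maximizes Nash welfare gives all agents utility $2$, and must give all the goods to the outsiders. Such an outcome is proportional and undominated.

Now consider any integral outcome that gives all the goods to the outsiders. One insider disagrees with all four binary decisions. She has utility $0$, and changing one decision raises it to at most $1$. Her proportional share is $36/32>1$, so the outcome is not Prop1.

\subsection{RRS and fPO Can Be Incompatible}\label{app:fpo}

Two agents value four private goods at $(7,7,3,3)$ and $(6,6,3,3)$. Their round robin shares are $10$ and $9$. To meet them, each agent must receive one of the first two goods and one of the last two. If agent~1 now trades her small good for half of the large good of agent~2, she gains $1/2$ and agent~2 is indifferent. Hence no RRS allocation is fPO.

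\end{document}
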